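\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\K{\mathcal K}
\def\J{\mathcal J}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\M{{\overline{\mathcal M}}}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\t{{\mathbf t}}
\def\gL{\Lambda}
\def\lan{\langle}
\def\ran{\rangle}
\def\tr{\operatorname{tr}}
\def\Exp{\operatorname{Exp}}
\def\Sym{\operatorname{Sym}}
\def\dv{\operatorname{div}}

\title[Cluster expansion of the big J-function]
      {Permutation-equivariant \\ quantum K-theory of the point. \\
       Cluster expansion of the big J-function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Givental's description of the big J-function in
the genus-$0$ permutation-equivariant quantum K-theory of the point. On a
rank-$2$ bundle over $\M_{0,n+1}$, a product of cotangent lines splits into
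factors indexed by subsets of the marked points. Expanding it over
hypergraphs, we write the J-function as a plethystic exponential of
connected terms, and the theorem follows from the compactness of their
supports. No fixed point formula, twisted Gromov--Witten invariants, or
previously computed correlators are needed.
\end{abstract}

\maketitle

\section*{Introduction}

The {\em big J-function} of the point records how symmetric groups act on
the cohomology of products of cotangent line bundles $L_i$ over
Deligne--Mumford spaces. To a Laurent polynomial $\t(q)=\sum_k\t_kq^k$ over
a $\lambda$-algebra $\gL$ it assigns
\[ \J_{pt}(\t)=1-q+\t(q)+\sum_{n\geq 2}\frac{1}{n!}\sum_{h\in S_n}
\tr_h H^*\left(\M_{0,n+1};\frac{\bigotimes_{i=1}^n\t(L_i)}{1-qL}\right).\]
Here $L=L_{n+1}$, $\tr$ is the supertrace, and an $r$-cycle permuting $r$
copies of $\t_k$ contributes the factor $\Psi^r(\t_k)$; see (\ref{bracket})
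below.

We take $\gL$ to be a commutative $\QQ$-algebra with Adams operations
$\Psi^r$, complete with respect to a filtration by ideals
$\gL_{+}=\gL_1\supset\gL_2\supset\cdots$ such that
\[ \gL_d\gL_e\subset\gL_{d+e},\qquad
   \Psi^r(\gL_d)\subset\gL_{d+1}\ \ (r>1),\qquad
   \lim_{r\to\infty}\Psi^r(\nu)=0\ \ (\nu\in\gL_{+}).\]
This includes both settings of \cite{G3}: symmetric functions filtered by
degree, and $\gL_d=\gL_{+}^d$ with $\Psi^r(\gL_{+})\subset\gL_{+}^2$ for
$r>1$. Completeness and the last condition are tacit there; they make the
series in the theorem converge.

Let $\K\supset\K_{+}$ be the completions of $\gL\otimes\QQ(q)$ and
$\gL[q,q^{-1}]$. The inputs $\t$ range over the set $\P\subset\K_{+}$ of
elements with coefficients in $\gL_{+}$. We identify rational functions
with their Laurent expansions at $q=0$, put $\Psi^r(q)=q^r$, and write
$\Exp(g):=e^{\sum_{k>0}\Psi^k(g)/k}$.

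\medskip

{\tt Theorem} (Givental \cite{G3}). {\em The range of $\J_{pt}$ consists
exactly of those elements of
\[ \bigcup_{\nu\in\gL_{+}}(1-q)\,
   e^{\textstyle\sum_{k>0}\Psi^k(\nu)/k(1-q^k)}\,\K_{+}\]
which are congruent to $1-q$ modulo $\gL_{+}$.}

\medskip

{\tt Remark.} The congruence holds for every value of $\J_{pt}$ by
definition. It makes precise the sense in which these subspaces sweep the
range in \cite{G3}.

\medskip

The proof in \cite{G3} analyzes $\J_{pt}$ at each root of unity by means of
Lefschetz' formula. It relies on the twisted Gromov--Witten theory of
$B\ZZ_m$ \cite{GT,To} and on the non-equivariant answer \cite{Lee}. The
extensions to general targets in \cite{G7,Ta} use the same adelic method.
Direct computations are available when the permuted inputs do not involve
$L_i$ \cite{G1,Mi}, and \cite{ACHL} shows how to forget permuted points with
the inputs $1$ or $L_i-1$.

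We will show instead that $\J_{pt}(\t)=(1-q)\Exp(\tau/(1-q))$ for an
explicit $\tau\in\P$. The closest earlier argument is Givental's treatment
of constant inputs \cite{G1}, which passes to polynomials on $\CC^n$ through
Kapranov's map \cite{Ka}. The idea that a plethystic logarithm should be
supported on the small diagonal comes from Okounkov's factorization lemma
\cite[\S 5.3]{Ok} (see also \cite{Re}) and from the admissible series of
Kontsevich and Soibelman \cite[\S 6]{KS}. We do not need their results,
because the identity (\ref{incl}) below lets us write the logarithm down by
Mayer's cluster expansion \cite{MM}.

Apart from the basic geometry of $\M_{0,n}$ \cite{Kn} and the general
properties of coherent cohomology, we use one fact, {\em birational
invariance} (\cite{Hi}; see also \cite[Theorem 5.10]{KM}). For a proper
birational morphism $\phi$ of smooth complex varieties, $R\phi_*\O=\O$.
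Hence $\phi^*$ is an isomorphism on the cohomology of any vector bundle.

\section*{Stable curves with a function}

A {\em colored set} is a finite set $I$ with a map $a:I\to\ZZ$. For
$T\subset I$, put $a(T)=\sum_{i\in T}a_i$. Suppose that $V$ assigns to each
colored set, functorially in color-preserving bijections, a $\ZZ$-graded
super-space $V_I=V_{I,a}$, with degrees bounded below and
finite-dimensional graded pieces. Its generating series is
\begin{equation}\label{bracket}
\lan V\ran:=\sum_{n\geq 0}\frac{1}{n!}\sum_{h\in S_n}\ \sum_{a:\,a\circ h=a}
\tr_h\left(V_{\{1,\dots,n\},a}\right)
\prod_{\text{cycles $c$ of $h$}}\Psi^{|c|}(\t_{a_c}).
\end{equation}
Here $a_c$ is the common color of the elements of $c$, and $\tr_h$ counts
degree $k$ with the weight $q^k$. Accordingly, we denote degree shifts by
powers of $q$. The traces have integer coefficients, since the automorphism
group of a colored set is a product of symmetric groups. Modulo each
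$\gL_d$ the sum is finite. The sum over $n\geq 2$ in the definition of
$\J_{pt}$ is the series (\ref{bracket}) of
\begin{equation}\label{corr}
\bigoplus_{k\geq 0}q^k\,H^*\Big(\M_I;\,L^k\otimes
\bigotimes_{i\in I}L_i^{a_i}\Big),\qquad |I|\geq 2,
\end{equation}
where $\M_I$ is the space of stable genus-$0$ curves $C$ with marked points
$x_i$, $i\in I$, and $x_\infty$, and $L$ is the cotangent line at $x_\infty$.

\smallskip

For $|I|\geq 2$, let $X_I$ be the space of pairs $(C,z)$, where $C\in\M_I$
and $z\in H^0(C;\O(x_\infty))$. Such a function $z$ is either constant, or
is an affine coordinate on the component containing $x_\infty$, extended by
a constant to each branch attached to this component. Thus $X_I$ is a
rank-$2$ vector bundle over $\M_I$. (It is a model of the
Fulton--MacPherson space \cite{FM} of the affine line.) Put $z_i=z(x_i)$.
The bundle is the sum of the constants and the line subbundle
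$Y_I=\{\sum z_i=0\}$:
\[ X_I=\CC\times Y_I .\]
Taking the polar part of $z$ identifies $Y_I$ with the total space of
$\O(x_\infty)|_{x_\infty}=L^{-1}$. For $|I|\leq 1$ we put $X_I=\CC^I$, and
for $|I|=1$ we let $Y_I$ be a point.

By stability, a non-constant $z$ takes at least two values at the points
$x_i$. So $X_I$ is a subbundle of $\M_I\times\CC^I$, and the map
$(z_i):X_I\to\CC^I$ is {\em proper}. It is also {\em birational}. Indeed,
every branch carries at least two marked points, so distinct $z_i$ force
$C=\CC P^1$ with $x_i=z_i$, $x_\infty=\infty$. For $T\subset I$,
$|T|\geq 2$, the forgetful map $\M_I\times\CC^I\to\M_T\times\CC^T$ sends
this dense open part of $X_I$ into the closed subvariety $X_T$. It
therefore restricts to a dominant morphism $X_I\to X_T$. For $T=\{i\}$ we
use the morphism $z_i$.

For $|T|\geq 2$, let $E_T\subset X_I$ be the subscheme given by the
equations $z_j=z_k$ for all $j,k\in T$. When $T=I$, these fiberwise linear
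equations cut out the subbundle of constants, which is a smooth divisor.
Hence every $E_T$ is a {\em Cartier divisor pulled back from $X_T$}. (The
bundles $\O(-E_T)$ restrict on $\M_I$ to the bundles $\mathcal L_T$ of
\cite{LLPP}, where they are used to study non-equivariant Euler
characteristics.)

All our sheaves are equivariant under color-preserving bijections and under
the scaling of $z$. The scaling grades their cohomology, with $\deg z_i=1$.
By properness, the cohomology is finitely generated over $\CC[z_i: i\in I]$,
so (\ref{bracket}) applies to it.

\medskip

{\tt Lemma.} {\em Put $m_T=(-1)^{|T|}a(T)$. Then}
\[ \frac{\J_{pt}(\t)}{1-q}=\Big\lan q^{a(I)}H^*\Big(X_I;
   \bigotimes_{T\subset I,\ |T|\geq 2}\O(m_TE_T)\Big)\Big\ran .\]

{\tt Proof.} The sets with $|I|=0$ and $|I|=1$ contribute $1$ and
$\t(q)/(1-q)$, as required. Let $|I|\geq 2$. The functions on the fibers of
$Y_I\to\M_I$ form $\bigoplus_k q^kL^k$, and the functions on the factor
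$\CC$ contribute $1/(1-q)$. So the traces on (\ref{corr}), divided by
$1-q$, are the traces on $H^*(X_I;\bigotimes L_i^{a_i})$.

Over $X_I$, the bundle $L_i$ has the section $\sigma_i=dz|_{x_i}$ of degree
$1$. Let us compare its divisor with the $E_T$. Denote by $D_I$ the divisor
of constant $z$. For $S\subsetneq I$, $|S|\geq 2$, denote by $D_S$ the
divisor where a node separates the points $x_j$, $j\in S$, from all the
other marked points. Outside these irreducible divisors, $C$ is smooth and
$z$ is a coordinate, so no $\sigma_i$ and no difference $z_j-z_k$ vanishes.

Write $z=\alpha u+\beta$, where $u$ is an affine coordinate on the
component of $x_\infty$. Near a general point of $D_I=\{\alpha=0\}$, all
$\sigma_i$ and all differences are $\alpha$ times a unit. Near a general
point of $D_S$, $S\neq I$, we have $\alpha\neq 0$, and $D_S$ is given by
$\epsilon=0$, where $u\cdot w^{-1}=\epsilon$ is the standard smoothing of
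the node. The points $x_j$, $j\in S$, lie at distinct finite values of $w$,
and the points $x_i$, $i\notin S$, at distinct non-zero values of $u$.
Since $z=\alpha\epsilon w+\beta$, those $\sigma_j$ and $z_j-z_k$ with
$j,k\in S$ have simple zeros along $D_S$, and the others do not vanish.
Consequently
\[ \dv\sigma_i=\sum_{S\ni i}D_S,\qquad E_T=\sum_{S\supset T}D_S .\]
For $i\in S$ and $|S|\geq 2$, the sum of $(-1)^{|T|}$ over all $T$ with
$i\in T\subset S$ is $0$. It becomes $1$ when $T=\{i\}$ is omitted.
Therefore
\begin{equation}\label{incl}
\dv\sigma_i=\sum_{T\ni i,\ |T|\geq 2}(-1)^{|T|}E_T .
\end{equation}
Thus the rational section $\prod\sigma_i^{a_i}$ has the divisor
$\sum m_TE_T$. It has degree $a(I)$ and is preserved by color-preserving
bijections. So it gives an equivariant isomorphism
$q^{a(I)}\bigotimes_T\O(m_TE_T)\cong\bigotimes_i L_i^{a_i}$. \qed

\section*{Cluster expansion}

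Each factor $\O(m_TE_T)$ in the lemma depends only on the colored set $T$,
and is trivial unless the points of $T$ collide. Following Mayer, we write
it as $1+F_T$ and multiply out.

To keep track of permutations, we realize $F_T$ as the super-bundle with
the even part $\O(m_TE_T)$ and the odd part $\O$. Tensor products are taken
with the Koszul sign rule. We will twice use the additivity of Euler
characteristics in the following form: if a super-bundle has an odd
equivariant $\O$-linear differential, then replacing it with its homology
sheaf does not change the traces on $H^*$.

A {\em hypergraph} on $I$ is a set $\Gamma$ of subsets $T\subset I$ with
$|T|\geq 2$. Its {\em components} are the blocks of the finest partition of
$I$ in which every $T\in\Gamma$ lies within one block. It is {\em
connected} if it has exactly one component. Put
$F_\Gamma=\bigotimes_{T\in\Gamma}F_T$.

\medskip

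{\tt Theorem} (cluster formula). {\em We have
\[ \J_{pt}(\t)=(1-q)\Exp\Big(\frac{\tau}{1-q}\Big),\quad\text{where}\quad
 \tau=\Big\lan q^{a(I)}\bigoplus_{\Gamma\ \text{connected}}
 H^*(Y_I;F_\Gamma)\Big\ran .\]
All the traces occurring in $\tau$ are Laurent polynomials in $q$, and so
$\tau\in\P$.}

\medskip

{\tt Proof.} Put
\[ V_I=q^{a(I)}\bigoplus_{\text{all}\ \Gamma}H^*(X_I;F_\Gamma),\qquad
   W_I=q^{a(I)}\bigoplus_{\Gamma\ \text{connected}}H^*(X_I;F_\Gamma).\]

{\em Expansion.} We have $\bigoplus_\Gamma F_\Gamma=\bigotimes_T(\O\oplus
F_T)$. Give each factor the differential which maps the odd part of $F_T$
identically onto the first summand $\O$. The homology of the product is
$\bigotimes_T\O(m_TE_T)$. By the lemma, $\J_{pt}(\t)=(1-q)\lan V\ran$.

\smallskip

{\em Factorization.} Let $\Gamma$ have the components $B_1,\dots,B_s$, and
let $\Gamma_1,\dots,\Gamma_s$ be the connected hypergraphs it induces on
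them. Then $F_\Gamma$ is the pull-back of
$F_{\Gamma_1}\boxtimes\cdots\boxtimes F_{\Gamma_s}$ under
$X_I\to X_{B_1}\times\cdots\times X_{B_s}$. This morphism is proper and
birational, because its source and target are both proper and birational
over $\CC^I$. Birational invariance and the K\"unneth formula give a
canonical isomorphism
\begin{equation}\label{fact}
V_I\ \cong\bigoplus_{\text{partitions $\pi$ of $I$}}\ \ \bigotimes_{B\in\pi}W_B .
\end{equation}

This implies $\lan V\ran=\Exp\lan W\ran$ by the classical exponential
formula, whose proof we recall. The claim is an identity of formal series
in the variables $\Psi^r(\t_k)$. The first $N$ power sums of $N$ variables
are algebraically independent. So it suffices to check the identity, for
all $N$, when each $\t_k$ is the character of a space $U_k$ under its own
diagonal torus, with $U_k=\CC^N$ for finitely many $k$ and $U_k=0$
otherwise. In this case $\lan V\ran$ is the supercharacter of
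\[ \mathbf V=\bigoplus_{n\geq 0}\Big(\bigoplus_a V_{\{1,\dots,n\},a}\otimes
   U_{a_1}\otimes\cdots\otimes U_{a_n}\Big)^{S_n},\]
and $\lan W\ran$ is that of the analogous space $\mathbf W$. A sum over
ordered partitions with block sizes $n_1,\dots,n_s$ is induced from
$S_{n_1}\times\cdots\times S_{n_s}$. Hence, after taking invariants,
ordered partitions into $s$ blocks give $\mathbf W^{\otimes s}$, and
unordered ones give $\Sym^s\mathbf W$. Thus (\ref{fact}) yields
$\mathbf V=\Sym\mathbf W$. In the supercharacter of $\Sym\mathbf W$, an
even basis vector of $\mathbf W$ of weight $x$ contributes the factor
$1/(1-x)=\Exp(x)$, and an odd one contributes $1-x=\Exp(-x)$. This proves
the identity.

\smallskip

{\em Compactness.} The divisors $E_T\subset\CC\times Y_I$ are pulled back
from $Y_I$, and therefore $\lan W\ran=\tau/(1-q)$. Now give $F_T$ the
differential which is the inclusion $\O\to\O(m_TE_T)$ if $m_T\geq 0$, and
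the inclusion $\O(m_TE_T)\to\O$ if $m_T<0$. Outside $E_T$ the inclusion is
an isomorphism, so $F_T$ is contractible there. Hence $F_\Gamma$ is exact
outside $\bigcap_{T\in\Gamma}E_T$. If $\Gamma$ is connected, all $z_i$
coincide on this intersection, which in $Y_I$ means that $z=0$. So the
homology of $\bigoplus_{\Gamma\ \text{connected}}F_\Gamma$ is a coherent
sheaf on $Y_I$ supported on the zero section, which is compact. Its
cohomology is finite-dimensional, and the traces are Laurent polynomials.
\qed

\medskip

It remains to derive the theorem of the Introduction. Call a map
$R:\P\to\P$ {\em contracting} if $x\equiv x'$ modulo $\gL_d$ implies
$R(x)\equiv R(x')$ modulo $\gL_{d+1}$. For such $R$, the map
$x\mapsto x+R(x)$ is a bijection of $\P$, since the equation $x=y-R(x)$ is
solved uniquely by iteration.

The terms of $\tau$ with $|I|=1$ add up to $\t$. Every other term is a
fixed Laurent polynomial times a product of elements $\Psi^r(\t_k)$, with
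either several factors or a single factor with $r>1$. So $\t\mapsto\tau-\t$
is contracting, and $\t\mapsto\tau$ is a bijection of $\P$. For the same
reason, $p\mapsto\Exp(p)-1$ is a bijection of $\P$. Each $\tau\in\P$ can be
written uniquely as $\nu+(1-q)p$ with $\nu=\tau(1)\in\gL_{+}$ and
$p\in\P$, and then
\[ \J_{pt}(\t)=(1-q)\,e^{\textstyle\sum_{k>0}\Psi^k(\nu)/k(1-q^k)}\,\Exp(p).\]
As $\t$ runs over $\P$, the pair $(\nu,\Exp(p))$ runs over the whole of
$\gL_{+}\times(1+\P)$. Since $1+\P$ consists of all elements of $\K_{+}$
congruent to $1$ modulo $\gL_{+}$, the theorem follows. \qed

\medskip

{\tt Example.} If $\t=\nu$ is constant, then all $m_T=0$, every $F_T$ is
exact, and $\tau=\nu$. This recovers the small J-function of \cite{G1}.
Next, take $\t=xq^a$ with $\Psi^r(x)=x^r$. For $|I|=2$, the space $Y_I$ is
a line on which $S_2$ acts by the sign, $E_I$ is its origin, and $m_I=2a$.
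We find
\[ \tau=xq^a+x^2\,\frac{1-q^{2a}}{1-q^2}+\cdots,\qquad
   \J_{pt}(\t)=1-q+xq^a+\frac{x^2}{1-q^2}+\cdots .\]
This agrees with the definition: over the point $\M_{0,3}$, the
transposition acts by $1$ on $L_1\otimes L_2$ and by $-1$ on $L$.

\section*{Adelic characterization as a corollary}

The adelic characterization of $\J_{pt}$, from which the theorem is deduced
in \cite{G3}, can now be recovered by reading Givental's computation of
polar parts in the opposite direction. Let $\widehat{\K}_{+}$ be the ring of
power series in $q-1$ over $\gL$, with scalars extended to $\CC$.

\medskip

{\tt Corollary.} {\em Let $g\in\K$ be congruent to $1$ modulo $\gL_{+}$.
Then $(1-q)g$ is a value of $\J_{pt}$ if and only if the following hold,
with all expansions taken at $q=1$:

(i) $g\in e^{\theta/(1-q)}\widehat{\K}_{+}$ for some $\theta\in\gL_{+}$;

(ii) $g(q^{1/m}/\zeta)\in\Psi^m(g)\,\widehat{\K}_{+}$ whenever $\zeta$ is a
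root of unity of order $m>1$;

(iii) all poles of $g$ in $\CC^{\times}$ are roots of unity.}

\medskip

In view of the known range of the non-equivariant J-function (see
\cite{Lee,G3}), these are the three conditions of \cite{G3}.

\medskip

{\tt Proof.} By the same iteration as above,
$\nu\mapsto\theta=\sum_{k>0}\Psi^k(\nu)/k^2$ is a bijection of $\gL_{+}$.
Put $\ell=\sum_{k>0}\Psi^k(\nu)/k(1-q^k)$. At $q=1$, the polar part of
$\ell$ is $\theta/(1-q)$, and both $\ell(q^{1/m}/\zeta)$ and $\Psi^m(\ell)$
have the polar part $\Psi^m(\theta)/m(1-q)$. So (i) says that $ge^{-\ell}$
is regular at $1$. It is then a unit in $\widehat{\K}_{+}$, and (ii) says
that it is regular at the other roots of unity. Condition (iii) says that
it is regular on the rest of $\CC^{\times}$. Together they mean that
$g\in e^{\ell}\K_{+}$. \qed

\end{document}
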